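\documentclass[12pt,oneside,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title[Isospectral Diagonal Shifts and an Averaging Identity]{Inverse Eigenvalue Problems, Isospectral Diagonal Shifts and an Averaging Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which matrices have no isospectral diagonal shift other than zero? Over an algebraically closed field whose characteristic is zero or exceeds the size of the matrix, Cobb, Faust and Kretschmer proved that they are the matrices whose principal minors depend only on their size. We give a short elementary proof. It rests on an exact identity: the sum of a principal minor over all solutions of the additive inverse eigenvalue problem depends only on the size of the minor and the prescribed spectrum. The identity follows by induction from a degree count.
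\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field and $A$ an $n\times n$ matrix over $K$. Spectra are always counted with algebraic multiplicity. The \emph{additive inverse eigenvalue problem} (see the survey \cite{Chu}) is the following:
\begin{equation}\tag{$*$}\label{aiep}
  \parbox{\dimexpr\linewidth-4em}{For $\lambda=(\lambda_1,\dots,\lambda_n)\in K^n$, determine the diagonal matrices $D$ for which $A+D$ has eigenvalues $\lambda_1,\dots,\lambda_n$.}
\end{equation}
By work of Friedland \cite{Fri72,Fri77}, the complex problem has $n!$ solutions, counted with multiplicity; Alexander \cite{Ale} proved solvability by a topological argument. If $\lambda$ is the spectrum of $A$, then $D=0$ is a solution. Cobb, Faust and Kretschmer decided when there is another.

\begin{introthm}[{\cite[Theorem A]{CFK}}]\label{thm:main}
Let $K$ be algebraically closed of characteristic $0$ or $>n$, and let $A\in K^{n\times n}$. The following are equivalent.
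\begin{enumerate}
  \item[(i)] The only diagonal matrix $D$ for which $A+D$ has the same spectrum as $A$ is $D=0$.
  \item[(ii)] For every $k$, all $k\times k$ principal minors of $A$ are equal.
\end{enumerate}
\end{introthm}

\noindent Matrices satisfying (ii) are said to have \emph{symmetrized principal minors}; they were studied by Huang and Oeding \cite{HO}. The hard implication is (i)$\Rightarrow$(ii), and the only earlier proof we know is the one in \cite{CFK}. We derive it from the following identity, which we have not found in the literature. Write $\Sigma_n$ for the symmetric group.

\begin{introthm}\label{thm:average}
Let $K$ be algebraically closed of any characteristic, and let $D_1,\dots,D_{n!}$ be the solutions of \eqref{aiep}, repeated according to multiplicity. For every $Y=\diag(y_1,\dots,y_n)$,
\begin{equation}\label{eq:average}
  \sum_{r=1}^{n!}\det(A+D_r+Y)=\sum_{\sigma\in\Sigma_n}\prod_{i=1}^n\bigl(y_i+\lambda_{\sigma(i)}\bigr).
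\end{equation}
\end{introthm}

\noindent In other words, the left side takes the same value for every $A$ as it does for $A=0$. If (i) holds and $\lambda$ is the spectrum of $A$, then every $D_r$ is zero. So $n!\det(A+Y)$ is symmetric in $y_1,\dots,y_n$, and this is (ii).

The motivating application in \cite{CFK} is the existence of nonzero complex potentials of period $q\ge4$ that are Floquet isospectral to zero. Explicit ones were known for even $q$ \cite{FLM}. Theorem~\ref{thm:average} makes the existence statement quantitative.

\begin{introcor}\label{cor:floquet}
Let $q\geq3$. The mean of $V(1)V(2)$ over the $q$-periodic potentials $V\colon\ZZ\to\CC$ Floquet isospectral to zero, counted with multiplicity, is $(q-3)/(q-1)$. In particular, one of them has $\max|V|^2\ge(q-3)/(q-1)$.
\end{introcor}

The proof of Theorem~\ref{thm:average} goes as follows. The difference of the two sides of \eqref{eq:average} is a polynomial of degree at most $n$ in the entries of $A$, $\lambda$ and $Y$. It vanishes when $Y=0$. By induction on $n$, it also vanishes when any one row of $A$ is zero. Each of its monomials therefore has degree at least $n+1$, so it is zero.

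The idea of detecting nonzero solutions by traces of multiplication operators is due to \cite{CFK}, as is the argument for (ii)$\Rightarrow$(i). There, traces enter through the Hilbert--Chow morphism. A leading part of the trace of a square-free monomial is then computed using reductions in the coinvariant algebra, a recursion for the coefficients and several binomial sums, and the result feeds an induction on the size of the minors. We take the trace of $\det(A+D+Y)$ instead, and the degree count replaces all of these steps. The facts in Section~\ref{sec:background} are standard, and we include their proofs. Theorem~\ref{thm:average} is also related to finite free probability \cite{MSS}. Arizmendi, Lehner and Rosenmann \cite{ALR} showed that a complex matrix satisfies (ii) exactly when it is in additive finite free position with every diagonal matrix. Identity \eqref{eq:average} says that every matrix has this property on average over its isospectral diagonal shifts.

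Section~\ref{sec:background} sets up the algebra of solutions and its trace. Section~\ref{sec:proof} proves Theorems~\ref{thm:average} and~\ref{thm:main}. Section~\ref{sec:floquet}, which is not needed for these theorems, proves Corollary~\ref{cor:floquet}.

\section{Background and Notation}\label{sec:background}

Here $K$ is algebraically closed of arbitrary characteristic. Put $P=K[v_1,\dots,v_n]$ and $D=\diag(v_1,\dots,v_n)$, and let $e_k$ be the $k$-th elementary symmetric polynomial, with $e_0=1$.

\subsection{Spectral invariants}
For $N\subseteq[n]=\{1,\dots,n\}$, let $A_N$ be the principal submatrix of $A$ indexed by $N$, with $\det A_\emptyset=1$. Multilinearity of the determinant gives
\begin{equation}\label{eq:expansion}
  \det(A+Y)=\sum_{N\subseteq[n]}\det(A_N)\prod_{i\notin N}y_i .
\end{equation}

\begin{defn}
For $A\in K^{n\times n}$ and $\lambda\in K^n$, the \emph{spectral invariants} $S_1,\dots,S_n\in P$ are defined by
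\[
  \det(tI+A+D)-\prod_{j=1}^n(t+\lambda_j)=\sum_{k=1}^nS_k\,t^{n-k}.
\]
The \emph{algebra of solutions} is $Q(A,\lambda)\coloneqq P/(S_1,\dots,S_n)$.
\end{defn}

The common zeros of the $S_k$ are the solutions of \eqref{aiep}. By \eqref{eq:expansion},
\begin{equation}\label{eq:Sk}
  S_k=\sum_{|N|=k}\det\bigl((A+D)_N\bigr)-e_k(\lambda).
\end{equation}
Thus $S_k$ is homogeneous of degree $k$ in the entries of $A$, $\lambda$ and $v$ jointly, and $S_k-e_k(v)$ has degree less than $k$ in $v$.

\subsection{The Artin basis}
The \emph{Artin monomials} are the $n!$ monomials $v^\alpha$ with $0\le\alpha_i\le n-i$ for all $i$. For $\beta\in\ZZ_{\ge0}^n$, write $e^\beta=\prod_k e_k(v)^{\beta_k}$ and $S^\beta=\prod_kS_k^{\beta_k}$. The next lemma is classical; see \cite[Section~II.G]{Art}.

\begin{lemma}\label{lem:artin}
The products $v^\alpha e^\beta$, with $v^\alpha$ an Artin monomial and $\beta\in\ZZ_{\geq0}^n$, form a $K$-basis of $P$.
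\end{lemma}

\begin{proof}
Let $P_i=K[e_1(v),\dots,e_n(v),v_1,\dots,v_i]$. Dividing $\prod_{j=1}^n(t-v_j)$ by the monic polynomial $\prod_{j<i}(t-v_j)$ shows that $\prod_{j\ge i}(t-v_j)$ has coefficients in $P_{i-1}$. It is monic of degree $n-i+1$ and has the root $v_i$, so $1,v_i,\dots,v_i^{n-i}$ span $P_i$ over $P_{i-1}$. Hence the products span $P_n=P$. Counted by degree, they have generating function
\[
  \prod_{k=1}^n\frac{1+z+\dots+z^{k-1}}{1-z^k}=\frac1{(1-z)^n},
\]
the same as the monomials of $P$. So they form a basis.
\end{proof}

\subsection{Traces}
For an element $g$ of a finite-dimensional commutative $K$-algebra $Q$, let $\Tr_Q(g)$ be the trace of multiplication by $g$.

\begin{lemma}\label{lem:trace}
The algebra $Q(A,\lambda)$ has dimension $n!$. Moreover, $\Tr_{Q(A,\lambda)}\det(A+D+Y)$ is a homogeneous polynomial of degree $n$ in the entries of $A$, $\lambda$ and $Y$.
\end{lemma}

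\begin{proof}
Regard the entries of $A$, $\lambda$ and the $y_i$ as indeterminates, and let $R$ be the polynomial ring over $K$ that they generate. By Lemma~\ref{lem:artin}, the $v^\alpha e^\beta$ form an $R$-basis of $R[v]$. The $R$-linear map $v^\alpha e^\beta\mapsto v^\alpha S^\beta$ is the identity plus a map that lowers the degree in $v$, so it is bijective. Hence the $v^\alpha S^\beta$ also form an $R$-basis. Those with $\beta\ne0$ span the ideal $(S_1,\dots,S_n)$, so $R[v]/(S_1,\dots,S_n)$ is a free $R$-module on the Artin monomials.

Give every indeterminate degree $1$. Since the $S_k$ are homogeneous, this quotient is graded. The coefficient of $v^\alpha$ in $\det(A+D+Y)\,v^\alpha$ is therefore a homogeneous element of $R$ of degree $n$. The trace is the sum of these coefficients. Specializing the indeterminates of $R$ to elements of $K$ turns the quotient into $Q(A,\lambda)$, with the same basis and the specialized multiplication matrix.
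\end{proof}

Being finite-dimensional, $Q(A,\lambda)$ is a product of local algebras, one for each solution $d\in K^n$. The \emph{multiplicity} of $d$ is the dimension of its factor. For $g\in P$, the element $g-g(d)$ is nilpotent in that factor. Hence
\begin{equation}\label{eq:stickelberger}
  \Tr_{Q(A,\lambda)}(g)=\sum_{r=1}^{n!}g(D_r),
\end{equation}
where $D_1,\dots,D_{n!}$ lists the solutions with multiplicity; compare \cite[Chapter~4, \S2]{CLO}.

\section{Proof of Main Result}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:average}}
By \eqref{eq:stickelberger}, we must show that
\[
  \Phi\coloneqq\Tr_{Q(A,\lambda)}\det(A+D+Y)-\sum_{\sigma\in\Sigma_n}\prod_{k=1}^n\bigl(y_k+\lambda_{\sigma(k)}\bigr)
\]
is zero. By Lemma~\ref{lem:trace}, $\Phi$ is a homogeneous polynomial of degree $n$ in the entries of $A$, $\lambda$ and $Y$. We use induction on $n$. For $n=1$, both terms equal $y_1+\lambda_1$. Let $n\ge2$.

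\smallskip
\emph{$\Phi$ vanishes when $Y=0$.} Indeed, $\det(A+D)=\lambda_1\cdots\lambda_n$ in $Q(A,\lambda)$, so both terms equal $n!\,\lambda_1\cdots\lambda_n$.

\smallskip
\emph{$\Phi$ vanishes when the $i$-th row of $A$ is zero.} Since $\Phi$ is a polynomial and $K$ is infinite, we may assume that the $\lambda_j$ are distinct. Let a prime denote deletion of the $i$-th row and column. The relations defining $Q=Q(A,\lambda)$ are now
\begin{equation}\label{eq:split}
  (t+v_i)\det(tI+A'+D')=\prod_{j=1}^n(t+\lambda_j),
\end{equation}
read coefficientwise in $t$. Setting $t=-v_i$ gives $\prod_j(v_i-\lambda_j)=0$ in $Q$. By the Chinese remainder theorem, $Q=\prod_jQ/(v_i-\lambda_j)$. Once $v_i=\lambda_j$, the monic factor $t+\lambda_j$ can be cancelled from \eqref{eq:split} without changing the ideal of relations. Thus
\[
  Q/(v_i-\lambda_j)=Q(A',\lambda^{(j)}),
\]
where $\lambda^{(j)}$ is $\lambda$ with $\lambda_j$ omitted. In this factor, $\det(A+D+Y)$ equals $(y_i+\lambda_j)\det(A'+D'+Y')$. The induction hypothesis now gives
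\[
  \Tr_Q\det(A+D+Y)=\sum_{j=1}^n(y_i+\lambda_j)\sum_{\substack{\sigma\in\Sigma_n\\ \sigma(i)=j}}\ \prod_{k\ne i}\bigl(y_k+\lambda_{\sigma(k)}\bigr),
\]
which says that $\Phi=0$.

\smallskip
It follows that every monomial of $\Phi$ contains some $y_k$ and also an entry from each of the $n$ rows of $A$. Such a monomial has degree at least $n+1$. Since $\Phi$ is homogeneous of degree $n$, it is zero. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\lambda$ list the eigenvalues of $A$. For $|N|=k$, compare the coefficients of $\prod_{i\notin N}y_i$ in \eqref{eq:average}. By \eqref{eq:expansion}, this gives
\begin{equation}\label{eq:minors}
  \sum_{r=1}^{n!}\det\bigl((A+D_r)_N\bigr)=k!\,(n-k)!\;e_k(\lambda).
\end{equation}
If (i) holds, then every $D_r$ is zero and the left side is $n!\det(A_N)$. Since $n!\neq0$ in $K$, the minor $\det(A_N)$ depends only on $k$. This is (ii).

Conversely, suppose that every $k\times k$ principal minor of $A$ equals $\mu_k$. Expand each minor in \eqref{eq:Sk} by \eqref{eq:expansion}. The constant term is zero because $v=0$ is a solution, so
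\[
  S_k=e_k(v)+\sum_{j=1}^{k-1}\binom{n-j}{k-j}\mu_{k-j}\,e_j(v).
\]
A solution $d\in K^n$ therefore satisfies $e_1(d)=0,\dots,e_n(d)=0$ in turn. Then $\prod_i(t+d_i)=t^n$, and so $d=0$. \qed

\medskip
The characteristic was used only to divide by $n!$. The following example shows that ``$>n$'' cannot be weakened to ``$\geq n$''.

\begin{example}
Let $K$ have odd prime characteristic $p$, and let $n=p$. Let the nonzero entries of $A$ be $a_{23}=-1$, $a_{13}=a_{n1}=a_{n2}=1$, and $a_{i,i+1}=1$ for $3\le i<n$. The directed graph of $A$ has just two cycles. They intersect and both have length $n-1$, and we find
\[
  \det(A+Y)=y_1\cdots y_n+y_1-y_2 .
\]
So (ii) fails for $k=n-1$. However, $A+\diag(d)$ is isospectral to $A$ exactly when $\prod_i(t+d_i)=t^p+d_2-d_1$. The right side equals $(t+c)^p$ for some $c\in K$. Hence every $d_i$ equals $c$, and $c^p=d_2-d_1=0$. So (i) holds.
\end{example}

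\section{Floquet Isospectrality}\label{sec:floquet}

Let $V\colon\ZZ\to\CC$ have period $q\ge3$. The Floquet matrix $L_V(z)$ of the discrete Schr\"odinger operator $\Delta+V$ is the $q\times q$ matrix with diagonal $V(1),\dots,V(q)$, ones directly above and below the diagonal, $z^{-1}$ and $z$ in positions $(1,q)$ and $(q,1)$, and zeros elsewhere. One calls $V$ \emph{Floquet isospectral to zero} if $L_V(z)$ and $L_0(z)$ have the same spectrum for all $|z|=1$.

The only terms of $\det(tI+L_V(z))$ that depend on $z$ are $(-1)^{q-1}(z+z^{-1})$, and they do not involve $V$. So it suffices to test $z=1$. The potentials in question are thus the solutions of \eqref{aiep} for the adjacency matrix $A=L_0(1)$ of the $q$-cycle and its spectrum $\lambda$, and we count them with the corresponding multiplicities.

\begin{proof}[Proof of Corollary~\ref{cor:floquet}]
Each of the $q$ edges of the cycle gives a $2\times2$ principal minor $-1$, and the other $2\times2$ principal minors vanish. Hence $e_2(\lambda)=-q$. By \eqref{eq:minors} with $N=\{1,2\}$, the mean of $V(1)V(2)-1$ is $-q/\binom q2=-2/(q-1)$. So the mean of $V(1)V(2)$ is $(q-3)/(q-1)$, and $|V(1)V(2)|$ is at least this large for some $V$.
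\end{proof}

\begin{example}
For $q=4$, the computations in \cite{FFORS} show that the zero potential has multiplicity $16$. The other eight solutions are the rotations and reflections of the potential $(1+\mathrm i,\,1-\mathrm i,\,-1+\mathrm i,\,-1-\mathrm i)$ of \cite{FLM}. On these, $V(1)V(2)$ takes the values $2,\,2\mathrm i,\,2,\,-2\mathrm i$, each listed value twice. The mean is $8/24=1/3$, as predicted.
\end{example}

For the passage from $\ZZ$ to $\ZZ^d$, and for rigidity at small periods, see \cite[Section~4]{CFK}.

\end{document}
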